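\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[a4paper,textwidth=6.35in,textheight=9.15in,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ord}{\operatorname{ord}}

\title[Normal bases of low complexity]{On Normal Bases of Low Complexity over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

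\begin{document}

\begin{abstract}
The complexity of a normal basis of $\F_{q^n}/\F_q$ is the number of nonzero entries in its multiplication table. It is at least $2n-1$, and Gao and Lenstra classified the bases attaining this bound. Masuda, Moura, Panario and Thomson conjectured that, for $q=2$, the least possible complexity $c_q(n)$ is not $O(n)$.

We prove this conjecture for every $q$. It follows from a structure theorem: given $q$ and $C$, there is a constant $B$ such that every normal element of complexity at most $Cn$ is a sum of at most $B$ roots of unity whose orders divide an integer $M\le Bn$. We deduce that
\[
   c_q(n)/n\longrightarrow\infty
\]
along a set of degrees of density one and, when $q$ is even, along the degrees $n=2^j$.

As a further application, we show that in large prime degree every normal basis of complexity at most $Cn$ is, up to a scalar, a Gaussian normal basis or the dual of one.
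\end{abstract}

\maketitle

\section{Introduction}

A basic question in finite field arithmetic is how sparse the multiplication table of a normal basis can be.

Let $\alpha\in\F_{q^n}$ be normal over $\F_q$, so that the conjugates $\alpha_i=\alpha^{q^i}$, $i\in\Z/n\Z$, form a basis. Write
\[
   \alpha\alpha_i=\sum_{j}t_{ij}\alpha_j,\qquad t_{ij}\in\F_q .
\]
The number of nonzero $t_{ij}$ is the \emph{complexity} of $\alpha$, or of the basis. It governs the size of the standard multiplication circuit in this basis. Let $c_q(n)$ be the least complexity of a normal basis of $\F_{q^n}/\F_q$. Mullin, Onyszchuk, Vanstone and Wilson \cite{MOVW} proved that
\begin{equation}\label{eq:MOVW}
   c_q(n)\ge 2n-1
\end{equation}
and constructed two families for which equality holds. Gao and Lenstra \cite{GL} showed that there are no others.

Both families consist of Gauss periods. If $\ell=\tau n+1$ is a prime not dividing $q$, a \emph{Gauss period of type $(n,\tau)$} is a sum
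\begin{equation}\label{eq:period}
   \gamma=\sum_{a\in T}\zeta^a ,
\end{equation}
where $\zeta$ is a primitive $\ell$-th root of unity and $T\le\F_\ell^\times$ has order $\tau$. When $\gamma$ is normal, the resulting \emph{Gaussian normal basis} has complexity at most $(\tau+1)n$. This construction is due to Ash, Blake and Vanstone \cite{ABV}; see \cite{CGPT} for exact complexities and \cite{FGS} for composite conductors. Normal bases of coprime degrees can also be multiplied, and their complexities then multiply \cite{GT}.

Much less is known in the opposite direction. Young and Panario \cite{YP} investigated the binary normal bases of complexity at most $3n$. Masuda, Moura, Panario and Thomson \cite{MMPT} enumerated all binary normal bases with $n\le39$ and were led to the following statement.

\begin{conjecture*}[\cite{MMPT}]
There is no constant $C$ such that $c_2(n)\le Cn$ for all $n$.
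\end{conjecture*}

To our knowledge, no superlinear lower bound was known for any $q$ along any sequence of degrees.

Our main result describes the normal elements of linear complexity over a fixed finite field. For every $q$ and $C$ there is a constant $B=B(q,C)$ such that every normal element of complexity at most $Cn$ has the form
\begin{equation}\label{eq:intro-structure}
   \alpha=\zeta_1+\dots+\zeta_s,\qquad s\le B,\qquad \zeta_1^M=\dots=\zeta_s^M=1,\qquad M\le Bn .
\end{equation}
See Theorem~\ref{thm:structure}. There is no restriction on $n$.

We then derive lower bounds. For fixed $q$ and $C$, Theorem~\ref{thm:density} gives
\[
   \#\{n\le x: c_q(n)\le Cn\}\ll\frac{x(\log\log x)^{O(1)}}{\log x}.
\]
This proves the conjecture above, for every $q$ and for almost all $n$. In characteristic two we also obtain an explicit sequence of degrees: by Theorem~\ref{thm:two-power},
\[
   \lim_{j\to\infty}\frac{c_q(2^j)}{2^j}=\infty\qquad(q\text{ even}).
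\]

In prime degree, \eqref{eq:intro-structure} can be sharpened to a classification. If $n$ is a sufficiently large prime and $\alpha$ has complexity at most $Cn$, then
\[
   \alpha=t\gamma\qquad\text{or}\qquad\alpha=t(\gamma-\tau),
\]
where $t\in\F_q^\times$ and $\gamma$ is a normal Gauss period of type $(n,\tau)$ with $\tau\le C$. This is Theorem~\ref{thm:prime}. For these degrees it extends the Gao--Lenstra theorem from $2n-1$ to an arbitrary linear bound.

The proof of \eqref{eq:intro-structure} runs as follows. Since the ground field is finite, generic conjugates of $\alpha$ become algebraically independent in an ultraproduct. Each basis element occurring in a product of $k$ generic conjugates is then a $k$-fold tensor, and we bound the ranks of its flattenings independently of $k$. Such a tensor produces multiplicative relations among Frobenius orbits, and these force the orbits into groups of order $O(n)$. Because we use ultraproducts, our constants are not explicit.

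Section~\ref{sec:prelim} fixes notation and proves two lemmas, on tensors and on additive energy. The rank bound is established in Section~\ref{sec:rank} and the structure theorem in Section~\ref{sec:structure}. Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:further} treats prime degrees.

\section{Preliminaries}\label{sec:prelim}

We fix a prime power $q$ and a real number $C\ge1$, and put
\[
   r:=\lceil 2C\rceil .
\]
The algebraic closure of $\F_q$ is denoted by $\kk$. Tensor products are over $\kk$ unless indicated otherwise, and $[k]=\{1,\dots,k\}$.

\subsection{Ultraproducts}\label{subsec:ultra}

Suppose that we are given a sequence of normal elements of $\F_{q^{n_\nu}}/\F_q$ of complexity at most $Cn_\nu$, with $n_\nu\to\infty$. Fix a nonprincipal ultrafilter. Let $\Omega$ be the ultrapower of $\kk$, an algebraically closed field containing $\kk$. Let
\[
   K\subseteq\Omega,\qquad X,\qquad n,\qquad \alpha\in K
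\]
be the ultraproducts of the fields $\F_{q^{n_\nu}}$, the groups $\Z/n_\nu\Z$, the integers $n_\nu$ and the given normal elements. Ordinary integers are called \emph{standard}. The constants in $O(\cdot)$, $\gg$ and $\asymp$ are standard, and $m=o(n)$ means that $m/n$ is infinitesimal.

An ultraproduct of subsets is called \emph{internal}. An internal subset of an ultraproduct of finite sets has a \emph{density}, the limit of the densities along the ultrafilter. It is \emph{null} if its density is zero. We use \L o\'s's theorem and countable saturation \cite[Theorems 4.1.9 and 6.1.1]{CK}. The latter implies:
\begin{equation}\label{eq:sat}
   \text{an internal set of positive density is not covered by countably many null sets.}
\end{equation}

Let $\sigma$ be the $q$-th power map. For $x\in X$ we define the automorphism $\sigma^x$ of $\Omega$ by taking the representative of $x$ in $[0,n)$. It maps $\kk$ onto $\kk$, and on $K$ these maps define an action of $X$. Put $\alpha_x=\sigma^x\alpha$. Every $\beta\in K$ has a support $\supp\beta\subseteq X$ in the normal basis and a weight $\wt\beta=|\supp\beta|$. We call $\beta$ \emph{sparse} if its weight is standard, that is, if $\beta$ is a finite $\F_q$-linear combination of the $\alpha_x$. The complexity hypothesis says that
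\begin{equation}\label{eq:average}
   \text{the average of $\wt(\alpha\alpha_x)$ over $x\in X$ is at most $C$.}
\end{equation}
A nonzero sparse element does not lie in $\kk$. Indeed, the coordinates of an element of $\F_{q^e}\cap K$ have period $e$, so its weight is $0$ or at least $n/e$.

\subsection{Independent fields}

For subfields $P,Q$ of $\Omega$, let $\overline{PQ}$ be the algebraic closure of their compositum. Fields containing an algebraically closed field $P_0$ are \emph{independent over $P_0$} if their transcendence bases over $P_0$ together form an algebraically independent family. They are then linearly disjoint over $P_0$ \cite[Chapter VIII, \S4]{Lang}. We omit $P_0$ when $P_0=\kk$. If $P,Q$ are independent, we identify $P\otimes Q$ with the ring they generate in $\Omega$.

Let $V,W$ be vector spaces and write $g\in V\otimes W$ as $\sum_{i=1}^\rho p_i\otimes p_i'$, with both families linearly independent. Then $\rho$ is the \emph{rank} of $g$, and the span of the $p_i$ is its \emph{left span}. Neither changes when $V$ and $W$ are enlarged.

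\subsection{Tensors with flattenings of bounded rank}

The next lemma obtains commuting operators from a rank condition, as in Strassen's commutation equations \cite{Strassen} and in the theory of flat extensions \cite{CF}. For $I\subseteq[k]$ put $V_I=\bigotimes_{i\in I}V_i$.

\begin{lemma}\label{lem:tensor}
Let $g\in V_1\otimes\dots\otimes V_k$ have rank at most $r$ in $V_I\otimes V_{[k]\setminus I}$ for every $I$. Let $\varphi_i\in V_i^*$ satisfy $(\varphi_1\otimes\dots\otimes\varphi_k)(g)\ne0$. Then there are a set $J\subseteq[k]$ with $|J|\ge k-3r^2$ and vectors $v_i\in V_i$ $(i\in J)$ such that $\varphi_i(v_i)=1$ and, for all distinct $i,j\in J$, the vector $v_i\otimes v_j$ lies in the left span of $g\in V_{\{i,j\}}\otimes V_{[k]\setminus\{i,j\}}$.
\end{lemma}

\begin{proof}
We may assume that the $V_i$ are finite-dimensional. For disjoint $S,R\subseteq[k]$, apply $\varphi_i$ to $g$ in every position outside $S\cup R$, and let $\rho(S,R)$ be the rank of the resulting map $V_R^*\to V_S$. This function is nondecreasing in both arguments and takes values in $[1,r]$. Start with $S=R=\varnothing$. As long as the rank can be increased by adjoining at most two new indices to these sets, do so. The process ends with $|S|+|R|\le2(r-1)$. Let $J_0$ be the set of unused indices, let $G\colon V_R^*\to V_S$ be the final map, and let $U\ne0$ be its image.

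For distinct $i,j\in J_0$, $t\in V_i^*$ and $t'\in V_j^*$, define $G_i(t)$ and $G_{ij}(t,t')$ like $G$, but with $\varphi_i$ replaced by $t$, respectively $\varphi_i,\varphi_j$ replaced by $t,t'$. Adjoining $i$ to $R$ does not increase the rank, so the image of $G_i(t)$ lies in $U$. Adjoining $i$ to $S$ does not increase it either, so $G_i(t)$ vanishes on $\ker G$. Hence
\[
   G_i(t)=A_i(t)G
\]
for a unique $A_i(t)\in\operatorname{End}(U)$. This operator is linear in $t$, and $A_i(\varphi_i)=1$. Since $\rho(S\cup\{i\},R\cup\{j\})=\dim U$, the block matrix
\[
   \begin{pmatrix}G&G_j(t')\\ G_i(t)&G_{ij}(t,t')\end{pmatrix}
\]
has the same rank as $G$. Subtracting $A_i(t)$ times the first row from the second gives
\begin{equation}\label{eq:Schur}
   G_{ij}(t,t')=A_i(t)A_j(t')G .
\end{equation}
Exchanging $i$ and $j$ shows that $A_i(t)$ and $A_j(t')$ commute.

The span of all the operators $A_i(t)$ is already spanned by those belonging to at most $r^2$ indices. Remove these indices from $J_0$ and call the rest $J$. For $i\in J$, each $A_i(t)$ is a combination of operators with other indices, so it also commutes with the operators of index $i$. Thus the $A_i(t)$ with $i\in J$ have a common eigenvector $\xi\in U$. Write $A_i(t)\xi=t(v_i)\xi$ with $v_i\in V_i$; then $\varphi_i(v_i)=1$. Choose $\eta\in V_R^*$ and $\theta\in V_S^*$ with $G\eta=\xi$ and $\theta(\xi)=1$. By \eqref{eq:Schur},
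\[
   \theta\bigl(G_{ij}(t,t')\eta\bigr)=t(v_i)\,t'(v_j).
\]
Hence $v_i\otimes v_j$ is obtained from $g$ by applying a linear form in the other positions.
\end{proof}

\subsection{Orbits of large additive energy}

For a finite subset $A$ of an abelian group, let $E(A)$ be the number of solutions of $a_1+a_2=a_3+a_4$ in $A$. We write $mA$ for the $m$-fold sumset and $\lambda\cdot A=\{\lambda a:a\in A\}$. Besides the inequalities of Ruzsa and Pl\"unnecke \cite{TV}, we need two theorems. In both, the constants in the conclusion depend only on the constant in the hypothesis.
\begin{enumerate}[label=(\roman*)]
\item (Balog--Szemer\'edi--Gowers \cite[Section 2.5]{TV}.) If $E(A)\gg|A|^3$, then some $A'\subseteq A$ satisfies $|A'|\gg|A|$ and $|A'-A'|\ll|A|$.
\item (Green--Ruzsa \cite{GR}; see \cite[Theorem 1.1]{Sanders}.) If $|A'-A'|\ll|A'|$, then $2A'-2A'$ contains a set
\begin{equation}\label{eq:progression}
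   Q=H+\{m_1g_1+\dots+m_dg_d:\ m_i\in\Z,\ |m_i|\le N_i\}
\end{equation}
with $H$ a finite subgroup, $N_i$ integers, $d\ll1$ and $|Q|\gg|A'|$.
\end{enumerate}

\begin{lemma}\label{lem:energy}
Let $a$ be an element of a finite abelian group of order prime to $q$. Put $A=\{q^ja:j\ge0\}$ and $N=|A|$. If $E(A)\ge\delta N^3$ with $\delta>0$, then $\ord(a)\ll_{q,\delta}N$.
\end{lemma}

\begin{proof}
All constants depend only on $q$ and $\delta$. Take $A'$ and $Q$ as in (i) and (ii), with $|A'|\ge cN$ and $|Q|\ge cN$.

Let $j_0\ge1$. The sets $q^{ij_0}\cdot A'$, $0\le i<\lceil2/c\rceil$, lie in $A$ and have total size at least $2N$. Two of them therefore share $\gg N$ elements. Hence there is $\lambda=q^j$, with $j_0\le j\le2j_0/c$, such that $Z=A'\cap\lambda\cdot A'$ has size $\gg N$, uniformly in $j_0$. Ruzsa's triangle inequality gives
\[
   |A'-\lambda\cdot A'|\le\frac{|A'-Z|\,|Z-\lambda\cdot A'|}{|Z|}\ll N .
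\]
Applying the Pl\"unnecke--Ruzsa inequality to $Y=A'\cup\lambda\cdot A'$, we obtain
\begin{equation}\label{eq:dilate}
   |Q+\lambda\cdot Q|\le|4Y-4Y|\le DN ,
\end{equation}
where $D$ does not depend on $j_0$.

Put $\lambda_0=1$. We can thus choose bounded integers $\lambda_0<\lambda_1<\dots<\lambda_{d+1}$ such that each $\lambda_s$ with $s\ge1$ satisfies \eqref{eq:dilate} and $\lambda_s>3D(2\lambda_{s-1})^d/c$. One of the $d+1$ intervals $[\lambda_{s-1},\lambda_s)$ contains no $N_i$. Put $\lambda=\lambda_s$, and let $Q'$ be obtained from \eqref{eq:progression} by omitting the $g_i$ with $N_i<\lambda_{s-1}$. Then $|Q'|\ge cN/(2\lambda_{s-1})^d$. All remaining $N_i$ are at least $\lambda$, so $\lambda Q'\subseteq Q'+\lambda\cdot Q'$, and therefore
\[
   |\lambda Q'|\le DN<\lambda|Q'|/3 .
\]
Let $\Gamma$ be the group generated by $Q'$. If $\lambda Q'\ne\Gamma$, the Cayley graph of $\Gamma$ with respect to $Q'$ has a geodesic of length $\lambda$ starting at $0$. The translates of $Q'$ by its vertices at distances $0,3,6,\ldots<\lambda$ are disjoint and lie in $\lambda Q'$, contrary to the last inequality. Hence $|\Gamma|\le DN$.

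Finally, $|A'+Q'|\le|3A'-2A'|\ll N$ and $|Q'|\gg N$, so $A'$ meets a bounded number of cosets of $\Gamma$. One coset contains $\gg N$ elements of $A$, and hence contains both $q^ia$ and $q^{i+j}a$ for some $i$ and some bounded $j\ge1$. Thus $\ord(a)\le(q^j-1)|\Gamma|\ll N$.
\end{proof}

\section{Sparse products of conjugates}\label{sec:rank}

We work in the setting of Section~\ref{subsec:ultra}. For $F\subseteq X$, let $L(F)$ be the algebraic closure of $\kk(\alpha_s:s\in F)$ in $\Omega$. Note that $\sigma^xL(F)=L(F+x)$.

\subsection{Independence of generic conjugates}

The following lemma rests on the finiteness of the ground field.

\begin{lemma}\label{lem:generic}
Let $b\in K^d$ be algebraically independent over $\kk$, and let $f$ be a nonzero polynomial over $\Omega$ in $kd$ variables. Then
\[
   \{(x_1,\dots,x_k)\in X^k: f(\sigma^{x_1}b,\dots,\sigma^{x_k}b)=0\}
\]
is null.
\end{lemma}

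\begin{proof}
Let $k=1$. For a Zariski closed set $W\subseteq\Omega^d$ put $X(W)=\{x:\sigma^xb\in W\}$. If the assertion fails, choose an irreducible $W\subsetneq\Omega^d$ of least dimension such that $X(W)$ has positive density. The sets $X(\sigma^jW)=X(W)+j$, for $j=0,1,2,\dots$, all have this density. If $\sigma^iW\ne\sigma^jW$, the corresponding sets have null intersection, by minimality. Hence $\sigma^jW=W$ for some standard $j\ge1$. The reduced Gr\"obner basis of the ideal of $W$ is then fixed by $\sigma^j$, so it has coefficients in $\F_{q^j}$. This is impossible, because every $\sigma^xb$ is algebraically independent over $\kk$.

For $k>1$, regard $f$ as a polynomial in its last $d$ variables. By induction, it remains nonzero after the substitution for all $(x_1,\dots,x_{k-1})$ outside a null set. For these tuples the fibre is null by the case $k=1$. An internal set with null fibres is null, since it has a largest fibre.
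\end{proof}

\begin{lemma}\label{lem:Sigma}
There is a countable subgroup $\Sigma\le X$ with the following property. For every finite $F\subseteq\Sigma$ containing $0$, there is $a\in\Sigma$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\alpha_s\alpha_a$ is sparse with support in $\Sigma$ for every $s\in F$;
\item $\wt(\alpha\alpha_a)\le r$;
\item $L(F)$ and $L(F+a)$ are independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F\subseteq X$ be finite and contain $0$. By \eqref{eq:average}, the elements $a$ with $\wt(\alpha\alpha_a)\le r$ and $\wt(\alpha_s\alpha_a)\le4C|F|$ for all $s\in F$ form a set of density at least $1/4$. Choose a transcendence basis $b$ of $L(F)$ among the $\alpha_s$. For each of the countably many nonzero polynomials $f$ over $\kk$, the condition $f(b,\sigma^ab)=0$ defines a null set by Lemma~\ref{lem:generic}. By \eqref{eq:sat}, some $a$ satisfies (ii) and (iii) and makes all the $\alpha_s\alpha_a$ sparse.

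Start with the zero subgroup. For each finite subset containing $0$, adjoin such an $a$ and the supports of the products $\alpha_s\alpha_a$, and take the subgroup generated. Repeat this countably many times and let $\Sigma$ be the union.
\end{proof}

Fix $\Sigma$ and put
\[
   L=L(\Sigma),\qquad L_x=\sigma^xL=L(\Sigma+x).
\]
These fields are countable, and $\sigma^sL_x=L_x$ for $s\in\Sigma$.

Let $F\subseteq\Sigma$ be finite and contain $0$. Apply Lemma~\ref{lem:Sigma} repeatedly, each time enlarging the finite set by the translates $F+a_i$ and the supports of all the products obtained so far. This yields $a_1,a_2,\ldots\in\Sigma$ such that
\begin{enumerate}[label=(A\arabic*)]
\item the fields $L(F),L(F+a_1),L(F+a_2),\dots$ are independent;
\item every nonempty product of distinct members of $\alpha,\alpha_{a_1},\alpha_{a_2},\dots$ is sparse with support in $\Sigma$.
\end{enumerate}
We call this an \emph{auxiliary sequence} for $F$.

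\subsection{The rank bound}

Call $(x,y)\in X^2$ a \emph{good pair} if $L_x,L_y$ are independent and $\alpha_x\alpha_y$ is sparse. In this subsection we fix a good pair and write
\[
   \alpha_x\alpha_y=\sum_{j=1}^wc_j\alpha_{z_j},
\]
with $c_j\in\F_q^\times$ and distinct $z_j$. If $\beta=\sum_sb_s\alpha_s$ is sparse with support in $\Sigma$, then
\begin{equation}\label{eq:moment}
   \sum_{j=1}^wc_j\,\sigma^{z_j}\beta=\sum_sb_s\,\sigma^s(\alpha_x\alpha_y)=\sum_sb_s\,\alpha_{x+s}\alpha_{y+s}\in L_x\otimes L_y .
\end{equation}
We first recover the individual terms from these sums by a version of Prony's method.

\begin{proposition}\label{prop:algebraic}
For every $j$ we have $L_{z_j}\subseteq\overline{L_xL_y}$.
\end{proposition}

\begin{proof}
Consider the ring homomorphism $\epsilon\colon K\to\Omega^w$, $\beta\mapsto(\sigma^{z_j}\beta)_j$. Each vector $\epsilon(\alpha_a)$ has distinct nonzero coordinates. Take an auxiliary sequence for $\{0\}$. For suitable $\lambda_i\in\Omega$, the vector
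\[
   \epsilon(\alpha_{a_1})\prod_{i=2}^w\bigl(\epsilon(\alpha_{a_i})-\lambda_i\bigr)
\]
is nonzero in exactly one coordinate, which can be prescribed. Hence there are nonempty products $\mu_1,\dots,\mu_w$ of distinct members of $\alpha_{a_1},\dots,\alpha_{a_w}$ such that the matrix $U=(\sigma^{z_j}\mu_i)_{i,j}$ is invertible. Choose $\mu_i'$ and $U'$ in the same way, using $\alpha_{a_{w+1}},\dots,\alpha_{a_{2w}}$.

Put $D=\operatorname{diag}(c_j)$ and $Z=\operatorname{diag}(\alpha_{z_j})$. By (A2) and \eqref{eq:moment}, applied to $\mu_i\mu'_{i'}$ and $\alpha\mu_i\mu'_{i'}$, the matrices
\[
   H_0=UD(U')^{\mathsf T},\qquad H_1=UDZ(U')^{\mathsf T}
\]
have entries in $L_x\otimes L_y$. The matrix $H_0^{-1}H_1$ is conjugate to $Z$, so $\alpha_{z_j}\in\overline{L_xL_y}$. Applying $\sigma^s$ for $s\in\Sigma$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:finite-rank}
For every $j$ we have $\alpha_{z_j}\in L_x\otimes L_y$.
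\end{proposition}

\begin{proof}
It suffices to treat $j=1$. By Proposition~\ref{prop:algebraic}, there is a finite $F\subseteq\Sigma$ containing $0$ such that all the $\alpha_{z_j}$ lie in
\[
   E=\overline{L(F+x)L(F+y)} .
\]
Take an auxiliary sequence for $F$, and put $F'=\bigcup_{i=2}^w(F+a_i)$. Applying $\sigma^{a_i}$ shows that the elements $\alpha_{z_j+a_i}$, $2\le i\le w$, lie in
\[
   E'=\overline{L(F'+x)L(F'+y)} .
\]
Now
\[
   c_1\alpha_{z_1}\prod_{i=2}^w(\alpha_{z_1+a_i}-\alpha_{z_i+a_i})
   =\sum_{j=1}^wc_j\alpha_{z_j}\prod_{i=2}^w(\alpha_{z_j+a_i}-\alpha_{z_i+a_i}),
\]
because the terms with $j\ge2$ vanish. The product on the left is a nonzero element of $E'$. On expansion, the right side is an $E'$-linear combination of the sums $\sum_jc_j\sigma^{z_j}(\alpha\prod_{i\in I}\alpha_{a_i})$ with $I\subseteq\{2,\dots,w\}$. By (A2) and \eqref{eq:moment}, we obtain a finite sum
\begin{equation}\label{eq:before}
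   \alpha_{z_1}=\sum_h\kappa_hp_hp_h',\qquad \kappa_h\in E',\quad p_h\in L_x,\quad p_h'\in L_y .
\end{equation}

We specialize the $\kappa_h$ to constants. Let $t_0$ be a transcendence basis of $L(F'+x)$ over $\kk$. By (A1), it extends to a transcendence basis $t$ of $L_x$ over $L(F+x)$. Choose $t_0'\subseteq t'$ likewise for $y$. Since $L_x$ and $L_y$ are independent, $t\cup t'$ is algebraically independent over $E$. Consider the monic minimal polynomials of
\[
   \kappa_h\text{ over }\kk(t_0,t_0'),\qquad p_h\text{ over }L(F+x)(t),\qquad p_h'\text{ over }L(F+y)(t').
\]
Let $f\in E[t,t']$ be the product of the denominators of their coefficients. Since $\kk$ is infinite, we can give the variables values in $\kk$ at which $f\ne0$. The resulting $E$-algebra homomorphism $E[t,t',1/f]\to E$ extends to the integral extension generated by the $\kappa_h,p_h,p_h'$, because $E$ is algebraically closed. The images of these elements are roots of the specialized polynomials, so they lie in $\kk$, $L(F+x)$ and $L(F+y)$, respectively. The element $\alpha_{z_1}\in E$ is fixed. The assertion now follows from \eqref{eq:before}.
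\end{proof}

The number $w$ may be arbitrarily large as the good pair varies. The rank, however, is uniformly bounded.

\begin{theorem}\label{thm:rank}
Let $(x,y)$ be a good pair and $z\in\supp(\alpha_x\alpha_y)$. Then $\alpha_z$ has rank at most $r$ in $L_x\otimes L_y$.
\end{theorem}

\begin{proof}
Let $\rho$ be the rank, and write $\alpha_z=\sum_{i=1}^\rho p_ip_i'$ with $p_i\in L_x$ and $p_i'\in L_y$. For $s\in\Sigma$, the automorphism $\sigma^s$ preserves $\kk$, $L_x$ and $L_y$. Hence $\alpha_{z+s}$ also has rank $\rho$.

Choose a finite $F\subseteq\Sigma$ containing $0$ with $p_i\in L(F+x)$ and $p_i'\in L(F+y)$, and let $a$ be as in Lemma~\ref{lem:Sigma}. The fields $L(F+x)$ and $L(F+a+x)$ are independent, so the $\rho^2$ products $p_i\,\sigma^ap_j$ are linearly independent over $\kk$. The same holds for the $p_i'\,\sigma^ap_j'$. Therefore $\alpha_z\alpha_{z+a}$ has rank $\rho^2$. On the other hand,
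\[
   \alpha_z\alpha_{z+a}=\sigma^z(\alpha\alpha_a)
\]
is a linear combination of at most $r$ elements $\alpha_{z+s}$ with $s\in\Sigma$. Thus $\rho^2\le r\rho$.
\end{proof}

\section{The structure of normal bases of linear complexity}\label{sec:structure}

\subsection{Multiplicative relations}

An element $e$ of the group $\Omega^\times\times\Omega^\times$ has an order $\ord e$ and a degree $\deg e$, the length of its Frobenius orbit. Both are possibly nonstandard integers, both are unchanged by $\sigma^x$, and $\deg e\le\ord e$. We identify $v\in\Omega^\times$ with $(v,1)$. If the coordinates of $e$ are algebraic over $K$, then $\deg e=O(n)$. For $e_1,e_2,e_3\in L^\times\times L^\times$, define the internal set
\[
   Y(e_1,e_2,e_3)=\{(x,y)\in X^2:\ \sigma^xe_1\cdot\sigma^ye_2=\sigma^ze_3\text{ for some }z\in X\}.
\]

\begin{lemma}\label{lem:relation}
Assume that $Y(e_1,e_2,e_3)$ has positive density and that $\deg e_1\asymp n$.
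\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\deg e_2\asymp n$, then $\ord e_1\asymp n$.
\item In all cases, $\ord e_2$ divides $d\cdot\ord e_1$ for some standard $d\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_1,A_2$ be the Frobenius orbits of $e_1,e_2$, and put $A_3=\{\sigma^ze_3:z\in X\}$, so that $|A_3|\le n$. The map $x\mapsto\sigma^xe_1$ has fibres of bounded size.

(i) The same now holds for $e_2$. Hence $\gg n^2$ pairs in $A_1\times A_2$ have their product in $A_3$. By the Cauchy--Schwarz inequality, the equation $a_1a_2=a_1'a_2'$ has $\gg n^3$ solutions with $a_i,a_i'\in A_i$. A second application bounds this number by $(E(A_1)E(A_2))^{1/2}$. As $E(A_2)\le|A_2|^3$, we get $E(A_1)\gg|A_1|^3$. Lemma~\ref{lem:energy} gives $\ord e_1=O(n)$.

(ii) Let $\Gamma\supseteq A_1$ be the internal cyclic group generated by $e_1$. For $y$ in a set of positive density, the coset $(\sigma^ye_2)\Gamma$ contains $\gg n$ elements of $A_3$. There are only boundedly many such cosets. One of them contains $\sigma^ye_2$ for a positive proportion of all $y\in[0,n)$, and so for two values of $y$ with standard difference $j\ge1$. It follows that $e_2^{q^j-1}\in\Gamma$.
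\end{proof}

\subsection{Products of many conjugates}

Put
\[
   m=3r^2+2,\qquad h=\lceil Cm^2\rceil,\qquad k=(h+1)m ,
\]
and divide $[k]$ into blocks $I_0,I_1,\dots,I_h$ of size $m$. For $x_1,\dots,x_k\in X$ and nonempty $I\subseteq[k]$, write $\pi_I=\prod_{i\in I}\alpha_{x_i}$.

\begin{lemma}\label{lem:tuple}
There are $x_1,\dots,x_k\in X$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There are at most $h$ triples $(i,j,z)$ with $i<j$ in $I_0$ and $z\in\supp(\alpha_{x_i}\alpha_{x_j})$.
\item Every $\pi_I$ is sparse. If $I,I'$ are disjoint, $u\in\supp\pi_I$ and $u'\in\supp\pi_{I'}$, then $\alpha_u\alpha_{u'}$ is sparse.
\item The fields $L_{x_1},\dots,L_{x_k}$ are independent.
\item For $i\ne j$, every set $Y(e_1,e_2,e_3)$ containing $(x_i,x_j)$ has positive density.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbb E$ denote the average over $X^k$. For disjoint nonempty $I,I'$ put
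\[
   W_{I,I'}=\sum_{u\in\supp\pi_I}\ \sum_{u'\in\supp\pi_{I'}}\wt(\alpha_u\alpha_{u'})\ \ge\ \wt\pi_{I\cup I'} .
\]
Adding the same element to all $x_i$ with $i\in I'$ translates $\supp\pi_{I'}$. Averaging over this element and using \eqref{eq:average}, we find
\[
   \mathbb E\,W_{I,I'}\le C\,(\mathbb E\wt\pi_I)(\mathbb E\wt\pi_{I'}).
\]
By induction, $\mathbb E\,W_{I,I'}\le C^{|I|+|I'|-1}$. By Markov's inequality, (a) holds on a set of density at least $1/2$, and all the $W_{I,I'}$ are below a standard bound on a set of density at least $3/4$. On the intersection, (a) and (b) hold.

Apply Lemma~\ref{lem:generic} to the finite parts of a transcendence basis of $L$ chosen among the $\alpha_s$. This shows that (c) holds outside countably many null sets. So does (d), since $L$ is countable. Now use \eqref{eq:sat}.
\end{proof}

We fix such a tuple for the rest of this section.

\begin{proposition}\label{prop:product}
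Let $\varphi_i\colon L_{x_i}\to\kk$ be linear forms with $\varphi_i(\alpha_{x_i})=1$. Then there are a set $J\subseteq[k]$ containing at least two indices from every block, and elements $v_i\in L_{x_i}$ $(i\in J)$ with $\varphi_i(v_i)=1$, such that for all distinct $i,j\in J$,
\[
   v_iv_j\in L_z\qquad\text{for some }z\in\supp(\alpha_{x_i}\alpha_{x_j}).
\]
\end{proposition}

\begin{proof}
Let $P_I$ be the algebraic closure of the compositum of the $L_{x_i}$, $i\in I$, with $P_\varnothing=\kk$. Let $I,I'$ be disjoint and nonempty. Since $\pi_{I\cup I'}=\pi_I\pi_{I'}$, every $u''\in\supp\pi_{I\cup I'}$ lies in $\supp(\alpha_u\alpha_{u'})$ for some $u\in\supp\pi_I$ and $u'\in\supp\pi_{I'}$. By induction on $|I\cup I'|$, using (b), (c) and Proposition~\ref{prop:algebraic}, the pair $(u,u')$ is good and $L_{u''}\subseteq P_{I\cup I'}$. By Theorem~\ref{thm:rank},
\begin{equation}\label{eq:split}
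   \alpha_{u''}\in L_u\otimes L_{u'}\subseteq P_I\otimes P_{I'}\quad\text{has rank at most }r .
\end{equation}

Let $g$ be a basis element occurring in $\pi_{[k]}$. By \eqref{eq:split},
\begin{equation}\label{eq:each}
   g\in L_{x_i}\otimes P_{[k]\setminus\{i\}}\qquad\text{for every }i .
\end{equation}
We claim that \eqref{eq:each} implies $g\in\bigotimes_iL_{x_i}$. Write $g=\sum_sp_sg_s$, with $g_s\in P_{[k]\setminus\{1\}}$ and linearly independent $p_s\in L_{x_1}$. Fix $s$ and $i\ge2$, and put $P'=P_{[k]\setminus\{1,i\}}$. The elements $p_1,p_2,\dots$ are linearly independent over $P'$, so some $P'$-linear map $P_{[k]\setminus\{i\}}\to P'$ sends $p_s$ to $1$ and the others to $0$. By linear disjointness over $P'$, it extends $P_{[k]\setminus\{1\}}$-linearly to the ring generated by $P_{[k]\setminus\{i\}}$ and $P_{[k]\setminus\{1\}}$. Applying it to \eqref{eq:each} gives $g_s\in L_{x_i}\otimes P'$. Thus every $g_s$ satisfies the analogue of \eqref{eq:each} for the indices $2,\dots,k$, and the claim follows by induction on the number of fields.

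The form $\varphi_1\otimes\dots\otimes\varphi_k$ takes the value $1$ on $\pi_{[k]}$, so it is nonzero on some such $g$. By \eqref{eq:split}, Lemma~\ref{lem:tensor} applies to $g$. It yields $J$ and the $v_i$, and $J$ omits at most $3r^2=m-2$ indices. Finally, take $I=\{i,j\}$ and $I'=[k]\setminus I$ in \eqref{eq:split}. The left span containing $v_iv_j$ then lies in $L_z$ for some $z\in\supp\pi_{\{i,j\}}$.
\end{proof}

\subsection{Sums of roots of unity}

For a possibly nonstandard integer $M\ge1$, let $\mathcal R(M)\subseteq\Omega$ be the set of finite sums of elements whose order divides $dM$ for some standard $d\ge1$. Every element of $\kk^\times$ has standard order, so $\mathcal R(M)$ is a $\kk$-subspace. Each $\sigma^x$ maps it onto itself.

\begin{proposition}\label{prop:roots}
We have $\alpha\in\mathcal R(M)$ for some $M\asymp n$.
\end{proposition}

\begin{proof}
Call a triple $(i,j,z)$ as in Lemma~\ref{lem:tuple}(a) \emph{active} if there are $v\in L_{x_i}^\times$ and $v'\in L_{x_j}^\times$, both of degree $\asymp n$, with $vv'\in L_z$. For each active triple, fix such $v,v'$ and put $M=\ord v$. The relation $vv'\in L_z$ places $(x_i,x_j)$ in a set $Y(e_1,e_2,e_3)$ with $v=\sigma^{x_i}e_1$ and $v'=\sigma^{x_j}e_2$. By (d) and Lemma~\ref{lem:relation}(i), we have $M\asymp n$. Suppose that $\alpha$ lies in none of the corresponding spaces $\mathcal R(M)$.

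Let $\mathcal D$ be the $\kk$-space of finite sums of elements of $\Omega$ of degree $o(n)$. The conjugates of an element of $\mathcal D$ span an $\F_q$-space of dimension $o(n)$. Hence no $\alpha_x$ belongs to $\mathcal D$.

By (a), we can assign distinct blocks among $I_1,\dots,I_h$ to the active triples. If $l$ lies in the block of an active triple, choose $\varphi_l$ to vanish on $L_{x_l}\cap\mathcal R(M)$, where $M$ belongs to that triple. For every other $l$, in particular for $l\in I_0$, choose $\varphi_l$ to vanish on $L_{x_l}\cap\mathcal D$. In both cases we can require $\varphi_l(\alpha_{x_l})=1$. Take $J$ and the $v_l$ from Proposition~\ref{prop:product}.

Choose $i<j$ in $J\cap I_0$. Then $v_i,v_j\notin\mathcal D$, so both have degree $\asymp n$. Moreover $v_iv_j\in L_z$ for some $z\in\supp(\alpha_{x_i}\alpha_{x_j})$. Thus $(i,j,z)$ is active; let $v,v',M$ be the data fixed for it. Since
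\[
   (v,v_i)\cdot(v',v_j)\in L_z^\times\times L_z^\times ,
\]
property (d) and Lemma~\ref{lem:relation}(i) show that $\ord(v,v_i)\asymp n$. This order is a multiple of $M\asymp n$, so it equals $dM$ for a standard $d$. In particular, $\ord v_i$ divides $dM$.

Now choose $l\in J$ in the block assigned to $(i,j,z)$. We have $v_iv_l\in L_{z'}$ for some $z'$. By (d) and Lemma~\ref{lem:relation}(ii), $v_l\in\mathcal R(M)$. Hence $\varphi_l(v_l)=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:structure}
For every prime power $q$ and every $C\ge1$ there is a constant $B=B(q,C)$ with the following property. Let $\alpha\in\F_{q^n}$ be normal over $\F_q$, of complexity at most $Cn$. Then there is an integer $M\le Bn$, prime to $q$, such that $\alpha$ is a sum of at most $B$ roots of unity of order dividing $M$. In particular, $n$ divides the multiplicative order of $q$ modulo $M$.
\end{theorem}

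\begin{proof}
Suppose that for every $\nu$ there is a normal element, of degree $n_\nu$ and complexity at most $Cn_\nu$, with no such representation for $B=\nu$. This element is itself a root of unity of order less than $q^{n_\nu}$, so $n_\nu\to\infty$. By Proposition~\ref{prop:roots}, the ultraproduct $\alpha$ is a finite sum of elements whose orders have least common multiple $O(n)$. By \L o\'s's theorem, this contradicts the choice of the sequence. The last assertion holds because $\F_{q^n}=\F_q(\alpha)$ is contained in the field generated by the $M$-th roots of unity.
\end{proof}

\begin{remark}
It is essential that $q$ is fixed. Blake, Gao and Mullin \cite{BGM} constructed normal bases of complexity at most $3n-2$ whenever $n\mid q-1$. Thus every degree admits a normal basis of linear complexity over a suitable ground field.
\end{remark}

\section{Superlinear lower bounds for the complexity}\label{sec:lower}

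\subsection{Almost all degrees}

\begin{theorem}\label{thm:density}
For every $q$ and $C$ there is a constant $A$ such that, as $x\to\infty$,
\[
   \#\{n\le x:c_q(n)\le Cn\}\ll_{q,C}\frac{x(\log\log x)^A}{\log x}.
\]
In particular, $c_q(n)/n\to\infty$ along a set of positive integers of density one.
\end{theorem}

\begin{proof}
Let $c_q(n)\le Cn$, and take $B$ and $M$ as in Theorem~\ref{thm:structure}. Let $\lambda(M)$ be the exponent of $(\Z/M\Z)^\times$. Then $n\mid\lambda(M)$. If $M$ has $\omega$ distinct odd prime factors, this group has $2$-rank at least $\omega$, and so
\[
   M/B\le n\le\lambda(M)\le M/2^{\omega-1}.
\]
Hence $M$ has at most $\log_2B+2$ distinct prime factors. For fixed $s\ge1$, the number of integers up to $y$ with $s$ distinct prime factors is $O(y(\log\log y)^{s-1}/\log y)$ \cite{HR}. This bounds the number of possible $M\le Bx$. Each $M$ arises from at most $B$ degrees $n$, since $\lambda(M)/n$ is a positive integer not exceeding $B$. The last assertion follows by letting $C$ grow sufficiently slowly.
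\end{proof}

\subsection{Reduction to a prime conductor}\label{subsec:conductor}

We return to the setting of Section~\ref{subsec:ultra} and assume one of the following:
\[
   \text{all $n_\nu$ are prime,}\qquad\text{or}\qquad\text{$q$ is even and all $n_\nu$ are powers of $2$.}
\]
Let $M=O(n)$ be given by Theorem~\ref{thm:structure}. As $n$ is a prime power, it divides the order of $q$ modulo some prime power $\ell^j\mid M$. We have $\ell\nmid n$. In the second case this holds because $M$ is odd, and in the first because $\ell=n$ would force $n^2\mid M$. Therefore $n$ divides the order of $q$ modulo $\ell$. It follows that
\[
   \ell=\tau n+1
\]
with $\tau$ and $M/\ell$ standard. Let $\F_\ell$ denote the corresponding ultraproduct of prime fields, and let $\zeta\in\Omega$ have order $\ell$. Every $M$-th root of unity is a power of $\zeta$ times an element of $\kk^\times$. Since $\alpha\notin\kk$, we get
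\begin{equation}\label{eq:form}
   \alpha=c+\sum_{a\in S}c_a\zeta^a,\qquad c\in\kk,\quad c_a\in\kk^\times,
\end{equation}
where $S\subseteq\F_\ell^\times$ is finite and nonempty.

\begin{lemma}\label{lem:independent}
The elements $\zeta^a$, $a\in\F_\ell$, are linearly independent over $\kk$.
\end{lemma}

\begin{proof}
Consider a relation $\sum_ad_a\zeta^a=0$ with a standard number $s$ of terms and coefficients in $\F_{q^e}$, where $e$ is standard. It remains valid when $\zeta$ is replaced by $\zeta^m$, for every $m$ in the internal group generated by $q^e$. This group has index at most $e\tau$ in $\F_\ell^\times$. By van der Waerden's theorem, one of its cosets contains a nontrivial arithmetic progression of length $s$. Dividing by the first term, we find $b\ne0$ such that the group contains $1+jb$ for $0\le j<s$. Hence
\[
   \sum_a(d_a\zeta^a)(\zeta^{ab})^j=0\qquad(0\le j<s).
\]
As in the proof of the BCH bound, this is a Vandermonde system, and all $d_a$ vanish.
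\end{proof}

Thus an element of the span of the $\zeta^a$ has a well-defined finite set of \emph{exponents}, namely those $a\ne0$ whose coefficient is nonzero. Choose a standard multiple $e$ of $\tau$ such that the coefficients in \eqref{eq:form} lie in $\F_{q^e}$. Let $G\le\F_\ell^\times$ be the internal group generated by $q^e$. For $m\in\F_\ell^\times$ put
\[
   \alpha^{(m)}=c+\sum_{a\in S}c_a\zeta^{ma}.
\]
If $m\in G$, this is a conjugate of $\alpha$. For $\lambda\in\F_\ell^\times$ let $S_\lambda=\{a\in S:\lambda a\in S\}$.

\begin{lemma}\label{lem:component}
Assume that $S_\lambda\ne\varnothing$, and let $Z$ be a coset of an internal subgroup of finite index in $\F_\ell^\times$. Then there are $b\in Z$ and $c'\in\kk$ such that
\begin{equation}\label{eq:component}
   \beta=c'+\sum_{a\in S_\lambda}c_ac_{\lambda a}\zeta^{ab}
\end{equation}
is a sparse element of $K$.
\end{lemma}

\begin{proof}
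We expand in multiplicative characters. A Jacobi sum has absolute value at most $\sqrt\ell$ unless both characters are trivial \cite[Chapter 8]{IR}, so
\[
   \#\{m\in G:1+\lambda m\in Z\}=|G||Z|/\ell+O(\sqrt\ell).
\]
These $m$ therefore have positive density in $G$. By \eqref{eq:average}, the average of $\wt(\alpha\alpha^{(m)})$ over $G$ is at most $eC$. Let $R$ be the countable subfield of $\F_\ell$ generated by $S$. By Markov's inequality and \eqref{eq:sat}, there is $m\in G\setminus R$ such that $b=1+\lambda m\in Z$ and $\alpha\alpha^{(m)}=\sum_zt_z\alpha_z$ is sparse.

Expand $\alpha\alpha^{(m)}$ by \eqref{eq:form}. The exponents that arise are $a$, $ma'$ and $a+ma'$, with $a,a'\in S$. Since $1$ and $m$ are linearly independent over $R$, the terms with exponent in $bR^\times$ are exactly those in the sum in \eqref{eq:component}. On the other hand, all exponents of $\alpha_z$ lie in the single coset $q^zR^\times$. By Lemma~\ref{lem:independent}, the sum of the terms $t_z\alpha_z$ with $q^z\in bR^\times$ has the form \eqref{eq:component}.
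\end{proof}

Let $T\le\F_\ell^\times$ be the group of elements of standard order. The abelian group $\F_\ell^\times/T$ is torsion-free, so it admits a total order compatible with multiplication. Choose $a_-,a_+\in S$ whose classes are least and greatest, and put $\lambda_0=a_+/a_-$. Then
\begin{equation}\label{eq:extreme}
   a_-\in S_{\lambda_0}\subseteq a_-T .
\end{equation}

\subsection{Degrees that are powers of two}

\begin{theorem}\label{thm:two-power}
If $q$ is even, then $c_q(2^j)/2^j\to\infty$ as $j\to\infty$.
\end{theorem}

\begin{proof}
Otherwise, for some $C$, we are in the second case of Section~\ref{subsec:conductor}. Every standard power of $2$ divides $\ell-1$. Hence all elements of $T$ are squares in $\F_\ell$. So is $q$, because $\ell\equiv1\pmod 8$.

Apply Lemma~\ref{lem:component} with $\lambda=\lambda_0$ to the two cosets of the group of squares. By \eqref{eq:extreme}, we obtain nonzero sparse elements $\beta,\beta'$ such that all exponents of $\beta$ are squares and all exponents of $\beta'$ are nonsquares. Since $q$ is a square, both properties are preserved by the action of the group ring $\F_q[X]$.

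Write $\beta=P\alpha$ and $\beta'=P'\alpha$, with nonzero $P,P'\in\F_q[X_0]$ for a finitely generated subgroup $X_0\le X$. The torsion subgroup of $X_0$ is cyclic of some order $2^s$. Therefore
\[
   \F_q[X_0]\cong D[\varepsilon]/(\varepsilon^{2^s}),
\]
where $D$ is a Laurent polynomial ring over $\F_q$. The elements $P$ and $P'$ have multiples $\varepsilon^{2^s-1}f$ and $\varepsilon^{2^s-1}f'$ with $f,f'\in D\setminus\{0\}$. Hence they have the nonzero common multiple $Q=\varepsilon^{2^s-1}ff'$. The element $Q\alpha$ is nonzero and sparse. Each of its exponents would be both a square and a nonsquare, so it has none. Thus $Q\alpha\in\kk$, which is impossible.
\end{proof}

\section{Further results}\label{sec:further}

In prime degree, Lemma~\ref{lem:component} determines the exponents and the coefficients in \eqref{eq:form}.

\begin{theorem}\label{thm:prime}
For every $q$ and $C$ there is $n_0$ with the following property. Let $n\ge n_0$ be prime, and let $\alpha\in\F_{q^n}$ be normal over $\F_q$, of complexity at most $Cn$. Then there are an integer $\tau\le C$ with $\tau n+1$ prime, a normal Gauss period $\gamma$ of type $(n,\tau)$, and $t\in\F_q^\times$, such that
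\[
   \alpha=t\gamma\qquad\text{or}\qquad\alpha=t(\gamma-\tau).
\]
\end{theorem}

\begin{proof}
Suppose that there is a sequence of counterexamples with $n_\nu\to\infty$. We are in the first case of Section~\ref{subsec:conductor}, and by \L o\'s's theorem it suffices to establish the conclusion for the ultraproduct. Here $|T|=\tau$, $|G|=n$ and $\F_\ell^\times=G\times T$. The basis elements are exactly the $\alpha^{(m)}$ with $m\in G$.

\medskip
\noindent\emph{The exponents.}
By Lemma~\ref{lem:component} and \eqref{eq:extreme}, there is a nonzero sparse $\beta$ whose exponents lie in one coset of $T$. Write $\beta=\sum_{j=1}^st_j\alpha^{(m_j)}$, with $t_j\in\F_q^\times$, $m_j\in G$ and $m_1T<\dots<m_sT$. The exponents $a_-m_1$ and $a_+m_s$ each arise from only one summand, so both occur in $\beta$. This forces $a_-T=a_+T$. Replacing $\zeta$ by $\zeta^{a_-}$, we may assume that $S\subseteq T$.

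Let $u\in T$, and apply Lemma~\ref{lem:component} with $\lambda=1$ and $Z=uG$. Write $b=um$ with $m\in G$. The exponents of the resulting sparse element lie in $mT$, and distinct basis elements have their exponents in distinct cosets of $T$. Hence this element equals $t\alpha^{(m)}$ for some $t\in\F_q^\times$, and
\begin{equation}\label{eq:coefficients}
   \sum_{a\in S}c_a^2\,\zeta^{uma}=t\sum_{a\in S}c_a\zeta^{ma}.
\end{equation}
Thus $uS=S$ for every $u\in T$, and so $S=T$.

\medskip
\noindent\emph{The coefficients.}
Taking $u=1$ in \eqref{eq:coefficients} shows that all $c_a$ are equal to one element $t\in\F_q^\times$. Scaling by $t^{-1}$ does not change the complexity, so we may assume that $\alpha=\gamma+c$, with $\gamma$ as in \eqref{eq:period}. Since $q^n\in T$, we have $\gamma\in K$, and hence $c\in K\cap\kk=\F_q$. The trace of $\gamma$ is $\sum_{a\ne0}\zeta^a=-1$. The span of the conjugates of $\gamma$ therefore contains all conjugates of $\alpha$, so $\gamma$ is normal.

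\medskip
\noindent\emph{The constant term.}
Now $\alpha^{(m)}$ is a basis element for every $m\in\F_\ell^\times$, and it depends only on $mT$. For all $m\in G$ outside a finite set, the elements $1$, $m$ and $1+\lambda m$ $(\lambda\in T)$ are nonzero and lie in distinct cosets of $T$. For these $m$, direct multiplication gives
\[
   \alpha\alpha^{(m)}=\sum_{\lambda\in T}\alpha^{(1+\lambda m)}+c\bigl(\alpha+\alpha^{(m)}\bigr)-c(c+\tau).
\]
By \eqref{eq:average}, the left side is sparse for some such $m$. Hence the constant $c(c+\tau)$ is sparse, and so it is zero. Thus $c=0$ or $c=-\tau$. The same formula shows that the complexity is at least $\tau(n-O(1))$, whence $\tau\le C$.
\end{proof}

\begin{remark}
Both alternatives occur. Put $\gamma^{(m)}=\sum_{a\in T}\zeta^{ma}$. If $\gamma$ is normal, the trace of $(\gamma^{(m)}-\tau)\gamma^{(m')}$ is $\ell$ when $m\in-m'T$, and $0$ otherwise. Hence $(\gamma-\tau)/\ell$ generates the dual of the Gaussian normal basis, a known fact \cite{GGPS}. By the product formula above, this dual basis has complexity at most $(\tau+2)n$.
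\end{remark}

\section{Conclusion}

Table~\ref{tab:summary} lists the results for a fixed ground field.

\begin{table}[htbp]
\centering
\caption{Degrees and complexities.}\label{tab:summary}
\begin{tabular}{@{}lll@{}}
\toprule
Degree $n$ & Conclusion & Reference\\
\midrule
arbitrary & complexity $O(n)$ implies \eqref{eq:intro-structure} & Theorem~\ref{thm:structure}\\
almost all & $c_q(n)/n\to\infty$ & Theorem~\ref{thm:density}\\
$2^j$, with $q$ even & $c_q(n)/n\to\infty$ & Theorem~\ref{thm:two-power}\\
large prime & complexity $O(n)$ implies Gaussian or dual, up to a scalar & Theorem~\ref{thm:prime}\\
\bottomrule
\end{tabular}
\end{table}

Two questions remain. Our argument gives no rate for the growth of $c_q(n)/n$. For composite $n$, it also does not determine exactly which degrees admit a normal basis of linear complexity. The product construction gives a sufficient condition, and we expect that this condition is necessary.

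\begin{conjecture}
For every $q$ and $C$ there is $B$ such that $c_q(n)\le Cn$ implies $n=n_0n_1\cdots n_s$, where the factors are pairwise coprime, $n_0\le B$, $s\le B$, and each $\F_{q^{n_i}}/\F_q$ with $i\ge1$ has a Gaussian normal basis of type $(n_i,\tau_i)$ with $\tau_i\le B$.
\end{conjecture}

\end{document}
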